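\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{The exact solution of the Ramsey-Tur\'an problem\\ for $K_3$ and $K_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $RT(n,p,q,\delta n)$ be the largest size of an $n$-vertex graph that has independence number at most $\delta n$ and admits a blue/red edge coloring with no blue $K_p$ and no red $K_q$. Let $\rho(p,q,\delta)$ be the limit of $RT(n,p,q,\delta n)/n^2$. Kim, Kim and Liu (2019) conjectured that $\rho(3,6,\delta)=\frac5{12}+\frac\delta2+2\delta^2$ for small $\delta>0$, and Hu and Lin (2024) proved the upper bound $\frac5{12}+\frac\delta2+2.1025\delta^2$. We show that
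\[
\rho(3,6,\delta)=\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2
\]
for all sufficiently small $\delta>0$. In particular, the conjecture is false. We also prove the conjecture of Hu and Lin that $\rho(3,7,\delta)=\frac7{16}+\frac\delta2$ for all sufficiently small $\delta>0$.
\end{abstract}

\section{Introduction}

By Tur\'an's theorem \cite{turan}, the densest $K_{s+1}$-free graph on $n$ vertices is the balanced complete $s$-partite graph $T_{n,s}$. Ramsey-Tur\'an theory, which goes back to Erd\H{o}s and S\'os \cite{es1}, asks what happens when large independent sets, such as the parts of $T_{n,s}$, are forbidden too. See \cite{ss} for a survey.

A blue/red edge coloring is \emph{$(K_p,K_q)$-free} if it has no blue $K_p$ and no red $K_q$, and a graph is $(K_p,K_q)$-free if it has such a coloring. We write $RT(n,p,q,m)$ for the largest size of a $(K_p,K_q)$-free graph $G$ with $n$ vertices and $\alpha(G)\le m$.

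\begin{definition}[Ramsey-Tur\'an density]
For $0<\delta<1$, put
\[
\rho(p,q,\delta)=\lim_{n\to\infty}\frac{RT(n,p,q,\delta n)}{n^2}
\qquad\text{and}\qquad
\rho(p,q)=\lim_{\delta\to0}\rho(p,q,\delta).
\]
\end{definition}

With one color, the limiting densities of all cliques were found in \cite{es1,sz72,be,ehss}. The dependence on $\delta$ was studied by Fox, Loh and Zhao \cite{flz} and determined, for small $\delta$, by L\"uders and Reiher \cite{lr}.

Much less is known with two colors. Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{ehsss} found $\rho(3,3)$, $\rho(3,4)$, $\rho(3,5)$ and $\rho(4,4)$, and Hu and Lin \cite{hl1} proved that $\rho(3,6)=\frac5{12}$ and $\rho(3,7)=\frac7{16}$. For small $\delta$, Kim, Kim and Liu \cite{kkl} obtained the formulas
\[
\rho(3,3,\delta)=\frac14+\frac\delta2,\qquad
\rho(3,4,\delta)=\frac13+\frac\delta2+\frac{3\delta^2}2,\qquad
\rho(3,5,\delta)=\frac25+\frac\delta2 .
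\]
They also proved that $\rho(3,6,\delta)\ge\frac5{12}+\frac\delta2+2\delta^2$. Their construction starts from $T_{n,6}$. It gains the quadratic term from five sets of size $\delta n/2$ inside one part, which are obtained by cloning and are joined in red along a $5$-cycle. They expected this to be optimal.

\begin{conjecture}[Kim, Kim and Liu \cite{kkl}]\label{conj}
If $\delta>0$ is small enough, then $\rho(3,6,\delta)=\frac5{12}+\frac\delta2+2\delta^2$.
\end{conjecture}

The best previous upper bound we know of is $\rho(3,6,\delta)\le\frac5{12}+\frac\delta2+2.1025\delta^2$, due to Hu and Lin \cite{hl2}. We improve both bounds until they meet. The correct coefficient is $2.0125$, so Conjecture \ref{conj} is false.

\begin{theorem}\label{main}
For all sufficiently small $\delta>0$,
\[
\rho(3,6,\delta)=\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2 .
\]
\end{theorem}

The same tools settle the next case, where Hu and Lin \cite[Section 4]{hl2} gave a construction and conjectured that it is optimal.

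\begin{theorem}\label{main7}
For all sufficiently small $\delta>0$, we have $\rho(3,7,\delta)=\frac7{16}+\frac\delta2$.
\end{theorem}

\noindent{\bf Notation.} Blue is color $1$ and red is color $2$. For a colored graph $G$, the edges of color $k$ form the spanning subgraph $G_k$. The number of neighbors of $v$ in a set $X$ is $\deg(v,X)$ in $G$ and $\deg_k(v,X)$ in $G_k$. The size and minimum degree of $G$ are $e(G)$ and $\delta(G)$. We put $[s]=\{1,\dots,s\}$, and in estimates $a=b\pm c$ means $|a-b|\le c$. Two elements of $\Z_5$ are \emph{consecutive} if they differ by $1$ modulo $5$. In a hierarchy of constants, $a\ll b$ means that $a$ is small enough in terms of $b$. Note that $\alpha(G)\le\delta n$ forces $n\ge1/\delta$. Throughout, $\eta=10^{-4}$.

\medskip\noindent{\bf Organization.} Section \ref{pre} collects the tools common to both theorems. Theorems \ref{main} and \ref{main7} are proved in Sections \ref{sec6} and \ref{sec7}, and Section \ref{end} contains some remarks.

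\section{Preliminaries}\label{pre}

We use the classical Ramsey numbers $r(3,3)=6$ and $r(3,4)=9$ (see \cite{gg}). We also use the fact that in a $(K_3,K_3)$-free coloring of $K_5$ each color forms a $5$-cycle.

The density of a pair of disjoint vertex sets $(X,Y)$ is $e(X,Y)/(|X||Y|)$. The pair is \emph{$\eps$-regular} if its density changes by at most $\eps$ on passing to any subsets of sizes at least $\eps|X|$ and $\eps|Y|$.

\begin{lemma}[Szemer\'edi \cite{sz78}; see also \cite{ks}]\label{reg}
For every $\eps>0$ there is $M$ with the following property. Let a graph on $n\ge M$ vertices be given, with a partition of its vertices into at most $16$ sets. Then there are $m\le M$ disjoint sets of equal size, each inside one of the given sets, which cover all but at most $\eps n$ vertices and form at most $\eps m^2$ pairs that are not $\eps$-regular.
\end{lemma}

\begin{lemma}[Balogh, Liu and Sharifzadeh {\cite[Lemma 3.1]{bls}}]\label{split}
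Every blue/red colored $n$-vertex graph $G$ with $\alpha(G)\le\delta n$ has a vertex partition $V^1\sqcup V^2$ with $\alpha(G_k[V^k])\le\sqrt\delta\,n$ for $k=1,2$.
\end{lemma}

The next statement is the weak stability theorem of \cite{hl1}, written with quantifiers instead of sequences of graphs.

\begin{lemma}[Hu and Lin {\cite[Theorems 1.7 and 1.8]{hl1}}]\label{weak}
Let $(q,s)\in\{(6,6),(7,8)\}$. For every $\gamma>0$ there is $\delta>0$ such that every $(K_3,K_q)$-free $n$-vertex graph $G$ with $\alpha(G)\le\delta n$ and $e(G)\ge\frac{s-1}{2s}n^2$ can be turned into $T_{n,s}$ by adding and deleting at most $\gamma n^2$ edges.
\end{lemma}

As in \cite{lr,kkl,hl2}, we pass to a subgraph of large minimum degree.

\begin{lemma}\label{mindeg}
Let $s\ge2$, $d\ge1$, $c\ge0$ and $f(x)=\frac{s-1}{2s}x^2+\frac{dx}2+c$. Every $n$-vertex graph $G$ with $e(G)>f(n)$ has an induced subgraph $G'$ on $n'>\sqrt{dn}$ vertices with $\delta(G')\ge(1-\frac1s)n'$ and $e(G')>f(n')$.
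\end{lemma}

\begin{proof}
As long as possible, delete a vertex whose degree is less than $1-\frac1s$ times the current order. The final graph $G'$ satisfies
\[
e(G')>f(n)-\frac{s-1}s\sum_{i=n'+1}^n i=\frac{s-1}{2s}n'^2+\frac{dn}2-\frac{s-1}{2s}(n-n')+c .
\]
As $d\ge1$, the right side is at least $f(n')$, and also at least $\frac{s-1}{2s}n'^2+\frac{dn}{2s}$. Comparing the latter with $e(G')\le n'^2/2$ gives $n'^2>dn$.
\end{proof}

\subsection{Clusters and transversals}

The following lemma contains our only use of regularity. The idea of coloring the clusters as well as their pairs comes from \cite{ehsss,kkl}.

\begin{lemma}\label{clusters}
Let $(q,s)\in\{(6,6),(7,8)\}$. There is $\delta_1\in(0,\eta)$ such that the following holds. Let $G$ be an $n$-vertex graph with a $(K_3,K_q)$-free coloring, $\alpha(G)\le\delta_1n$ and $\delta(G)\ge(1-\frac1s)n$. Then $V(G)$ has a partition into parts $P_1,\dots,P_s$ such that:
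\begin{description}
\item[(a)] Each part has size $\frac ns\pm\eta n$, and each vertex has at least $\frac n{17}$ neighbors in every part other than its own. A vertex with fewer than $2\eta n$ neighbors in its own part has at most $3\eta n$ non-neighbors outside that part.
\end{description}
Moreover, each part contains a nonempty family of disjoint nonempty sets, called clusters, and the clusters and the pairs of clusters from different parts can be colored blue or red so that (b) and (c) hold. Here a \emph{transversal} is a tuple $(V_1,\dots,V_s)$ of clusters with $V_i\subseteq P_i$.
\begin{description}
\item[(b)] If $Z_i\subseteq P_i$ and $|Z_i|\ge\eta n$ for all $i$, then at least an $\eta^s$ fraction of the transversals satisfy $|Z_i\cap V_i|\ge\eta|V_i|$ for all $i$.
\item[(c)] All but at most an $\eta^9$ fraction of the transversals are \emph{good}. This means that for all $S_i\subseteq V_i$ with $|S_i|\ge\eta|V_i|$ the following hold.
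\begin{description}
\item[(G1)] If $V_i$ is blue, then $S_i$ spans a blue edge. If the pair $V_iV_j$ is blue, then a blue edge joins $S_i$ to $S_j$.
\item[(G2)] The blue pairs of the transversal form no triangle, and none of them contains a blue cluster.
\item[(G3)] If all pairs among some $a$ blue and $b$ red clusters of the transversal are red, then the union of the corresponding sets $S_i$ contains a red $K_{a+2b}$.
\end{description}
\end{description}
\end{lemma}

\begin{proof}
Choose $\delta_1\ll\gamma\ll1/M\ll\eps\ll\beta\ll\eta$. Let $P_1,\dots,P_s$ be a partition with the maximum number of crossing edges. By Lemma \ref{weak}, at most $\gamma n^2$ edges lie inside parts. There are $\frac{s-1}{2s}n^2-\frac12\sum_i(|P_i|-\frac ns)^2$ crossing pairs, while $e(G)\ge\frac{s-1}{2s}n^2$. Hence $|P_i|=\frac ns\pm\sqrt{2\gamma}\,n$, and at most $\gamma n^2$ crossing pairs are non-edges.

A vertex $v\in P_i$ has at most $n/s$ non-neighbors, counting itself. This gives the last assertion of (a). Together with the maximality of the cut, it also gives, for $j\ne i$,
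\[
2\deg(v,P_j)\ge\deg(v,P_i)+\deg(v,P_j)\ge\frac ns-2\eta n\ge\frac{2n}{17}.
\]
So (a) holds.

Take $V^1,V^2$ from Lemma \ref{split}, and apply Lemma \ref{reg} to $G_1$ and the sets $P_i\cap V^k$. We obtain $m$ clusters of a common size $w\ge n/(2M)$, at least $m/9$ in each part. Give color $k$ to the clusters inside $V^k$. Since $\beta w>\sqrt{\delta_1}\,n$,
\begin{equation}\label{own}
\text{any $\beta w$ or more vertices of a cluster span an edge of that cluster's color.}
\end{equation}
Color a pair of clusters from different parts blue if its density in $G_1$ is at least $\beta$, and red otherwise. In a red pair, at most $\beta w^2+\gamma n^2\le2\beta w^2$ pairs of vertices fail to be red edges.

If less than an $\eta$ fraction of the clusters $V\subseteq P_i$ satisfy $|Z_i\cap V|\ge\eta w$, then $|Z_i|\le2\eta|P_i|+\eps n<\eta n$. This proves (b).

A uniformly random transversal contains an irregular pair with probability at most $81\eps<\eta^9$. We show that every other transversal is good. Property (G1) follows from \eqref{own} and regularity. Three blue pairs forming a triangle would give a blue triangle in $G$, by the triangle counting lemma \cite{ks}. If $V_i$ and $V_iV_j$ were both blue, some vertex of $V_j$ would have at least $\beta w$ blue neighbors in $V_i$, and \eqref{own} would give a blue triangle. So (G2) holds.

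For (G3), consider only the $a+b$ sets in question. Between any two of them, at most a $2\beta/\eta^2\le10^{-4}$ fraction of the pairs are not red edges. Call $v\in S_i$ \emph{typical} if it is joined in red to at least $99\%$ of each other set. At most $7\%$ of each set is not typical. Go through the sets in turn, choosing one typical vertex in a blue cluster and a red edge with typical ends in a red cluster, always within the common red neighborhood of the earlier choices. There are at most $14$ earlier vertices, so at least $|S_i|/2\ge\beta w$ candidates remain, and by \eqref{own} the choice is possible. The chosen vertices form a red $K_{a+2b}$.
\end{proof}

\subsection{Templates}

For the lower bounds we reduce the control of the independence number to a finite check.

\begin{definition}
A \emph{template} is a blue/red colored graph $T$ with a label $\sigma(u)\subseteq\Z_5$ at each vertex, such that there is no blue triangle and the ends of each blue edge have disjoint labels. Two distinct vertices are \emph{linked} if they are non-adjacent in $T$ and they have a common blue neighbor or intersecting labels. Let $\lambda(T)$ be the largest size of a set of pairwise linked vertices.
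\end{definition}

The next proof inserts a sparse random triangle-free graph, as in Erd\H{o}s \cite{erd}, into a blow-up of $T$ that has been cut into layers. The use of layers is in the spirit of Bauer, van den Heuvel and Schmeichel \cite{bhs} and Brandt \cite{brandt}.

\begin{lemma}\label{layers}
Let $T$ be a template on $t$ vertices and let $\eps>0$. For all large $N$ there are a blue/red colored $N$-vertex graph $H$ and a map $\pi:V(H)\to V(T)$ such that:
\begin{description}
\item[(i)] $H$ has no blue triangle, and $\sigma(\pi(x))\cap\sigma(\pi(y))=\emptyset$ for each blue edge $xy$;
\item[(ii)] $\pi$ maps red edges to red edges;
\item[(iii)] $\alpha(H)\le(\lambda(T)/t+\eps)N$ and $e(H)\ge(e(T)/t^2-\eps)N^2$.
\end{description}
\end{lemma}

\begin{proof}
Put $L=\lceil1/\eps\rceil$ and $\xi=\eps/(2tL)$. In the random graph $G(2N,N^{-3/4})$, the expected number of triangles is $O(N^{3/4})$. The probability that some two disjoint sets of size at least $\xi N$ have no edge between them is at most $3^{2N}\exp(-\xi^2N^{5/4})=o(1)$. Deleting $N$ suitable vertices, we obtain a triangle-free $N$-vertex graph $\Gamma$ in which any two such sets are joined by an edge.

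Split $V(\Gamma)$ as equally as possible into cells $V_{u,\ell}$, where $u\in V(T)$ and $\ell\in[L]$. Let $\pi$ send $V_{u,\ell}$ to $u$, and call $\bigcup_uV_{u,\ell}$ the $\ell$th layer. The edges of $H$ between $x\in V_{u,\ell}$ and $y\in V_{v,\ell'}$, where $u\ne v$, are given by two rules.
\begin{itemize}
\item If $\ell\ne\ell'$, then $xy$ is an edge exactly when $uv\in E(T)$, and it has the color of $uv$.
\item If $\ell=\ell'$, then $xy$ is an edge exactly when $xy\in E(\Gamma)$ and $u,v$ are not linked. It is red if $uv$ is a red edge of $T$, and blue otherwise.
\end{itemize}
There are no other edges. Property (ii) is immediate. If $xy$ is blue, then either $uv$ is a blue edge of $T$, or $u,v$ are non-adjacent and not linked. In both cases $u$ and $v$ have disjoint labels and no common blue neighbor. Hence the third vertex of a blue triangle on $xy$ must share a layer with $x$ or $y$. Applying this to all three edges shows that a blue triangle lies in one layer. This is impossible as $\Gamma$ is triangle-free, so (i) holds.

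Let $S$ be independent in $H$. For fixed $\ell$, the vertices $u$ with $|S\cap V_{u,\ell}|\ge\xi N$ are pairwise linked. Therefore
\[
|S|\le L\Big(\lambda(T)\Big\lceil\frac N{tL}\Big\rceil+t\xi N\Big)\le\Big(\frac{\lambda(T)}t+\eps\Big)N .
\]
Finally, $e(H)\ge e(T)L(L-1)\lfloor N/(tL)\rfloor^2\ge(e(T)/t^2-\eps)N^2$.
\end{proof}

For $m\ge2k$, let $D(m,k)$ be the template with vertices $x_i,y_i$ $(i\in\Z_m)$, empty labels, and blue edges $x_iy_{i+a}$ for $0\le a<k$. It is bipartite and $k$-regular, and
\begin{equation}\label{circ}
\lambda(D(m,k))\le k .
\end{equation}
Indeed, linked vertices lie on the same side, at cyclic distance less than $k$. So a pairwise linked set containing the index $0$ uses only indices from $-(k-1)$ to $k-1$, and at most one of $a-k$ and $a$ for each $a\in[k-1]$.

Applying Lemma \ref{layers} to $D(m,k)$ with $k/(2m)=x$ gives the following weak form of a theorem of Brandt \cite{brandt}.

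\begin{lemma}\label{filler}
For each rational $x\in(0,\frac14]$ there are triangle-free $N$-vertex graphs with independence number at most $(x+o(1))N$ and at least $(\frac x2-o(1))N^2$ edges, as $N\to\infty$.
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{sec6}

\noindent{\em Proof sketch.} A colored stability lemma splits a dense graph into five triangle-free parts $X_j$ $(j\in\Z_5)$ and a sixth part $Y$. The red edges in $Y$ lie in a blow-up of a $5$-cycle, with classes $A_j$, to which pendant classes $B_j$ are attached. Up to this point we follow Hu and Lin \cite{hl2}: after renumbering, $A_j$ and $B_j$ play the roles of their sets $I_i$ and $Z_i$.

There are two new steps. The first bounds the number of blue edges in $Y$ in terms of a vertex cover of the red edges. It leads to an inequality that is tight when $|A_j|=\frac9{20}\delta n$ and $|B_j|=\frac1{10}\delta n$. The second is a template attaining this bound. In the construction of \cite{kkl}, by comparison, $|A_j|=\frac12\delta n$ and $B_j=\emptyset$.

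\subsection{Stability of the colored graph}

The following lemma is a variant of \cite[Lemma 3.1]{hl2}. We give a short proof of the form we need. Here $\delta_1$ is the constant of Lemma \ref{clusters} for $(q,s)=(6,6)$.

\begin{lemma}\label{stab}
Let $G$ be an $n$-vertex graph with a $(K_3,K_6)$-free coloring, $\alpha(G)\le\delta_1n$ and $\delta(G)\ge\frac{5n}6$. Then $V(G)$ has a partition into parts $X_j$ $(j\in\Z_5)$ and $Y$ such that the following hold for all $j\in\Z_5$.
\begin{description}
\item[(P1)] Every part has size $\frac n6\pm\eta n$.
\item[(P2)] No vertex has at least $\eta n$ blue neighbors in each of $X_j$ and $X_{j+1}$.
\item[(P3)] If $Z\subseteq X_j$ and $Z'\subseteq X_{j+2}$ have size at least $\eta n$, then $Z\cup Z'$ contains a red $K_4$.
\item[(P4)] Every vertex has at most $3\eta n$ non-neighbors outside its own part.
\item[(P5)] $G[X_j]$ is triangle-free.
\end{description}
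\end{lemma}

\begin{proof}
Apply Lemma \ref{clusters}, which gives (P1). The \emph{pattern} of a transversal is the coloring it induces on the vertices and edges of the complete graph on $[6]$.

Consider a good transversal with $a$ blue clusters, and use (G2) and (G3). If $a=0$, then $r(3,3)=6$ gives three red clusters joined by red pairs, and hence a red $K_6$. If $a\in\{2,3\}$, then two of the red clusters form a red pair, and we get a red $K_{a+4}$. If $a\in\{4,5\}$ we get a red $K_{a+2}$, and if $a=6$ a red $K_6$. So $a=1$. All pairs at the blue cluster are red. The five red clusters span no monochromatic triangle, so their blue pairs form a $5$-cycle.

Such a pattern is determined by its restriction to any five vertices. If these are all red, the missing vertex is the blue one. Otherwise the missing vertex is red, and its blue neighbors are the ends of the blue path on the other four red vertices. Thus two good transversals that differ in one coordinate have the same pattern.

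Choose two independent uniformly random transversals, and change the first into the second one coordinate at a time. Each of the seven transversals in this sequence is uniformly distributed, so all are good with probability at least $1-7\eta^9$. Hence at least a $1-7\eta^9$ fraction of all transversals are good and share one pattern. Name the parts so that in this pattern $Y$ is the blue vertex and the blue edges are $X_jX_{j+1}$.

Since $7\eta^9<\eta^6$, the transversals provided by Lemma \ref{clusters}(b) always include a good one with this pattern. So (G1) and (G3) apply, with this pattern, to arbitrary subsets of the parts of size at least $\eta n$. This gives (P3). Applied to the blue or red neighborhoods of a vertex, it gives (P2) and the following two facts:
\begin{gather}
\text{every vertex has fewer than $\eta n$ blue neighbors in $Y$;}\label{f1}\\
\text{no vertex has at least $\eta n$ red neighbors in each of $Y$, $X_j$ and $X_{j+2}$.}\label{f2}
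\end{gather}

For $k=1,2$, let $J_k(v)=\{j\in\Z_5:\deg_k(v,X_j)\ge\eta n\}$. By (P2), $J_1(v)$ has no two consecutive elements, so $|J_1(v)|\le2$. If $\deg(v,Y)\ge2\eta n$, then \eqref{f1} and \eqref{f2} show that $J_2(v)$ is contained in a consecutive pair.

If $v\in Y$, then $J_1(v)\cup J_2(v)=\Z_5$ by Lemma \ref{clusters}(a). Hence $\deg(v,Y)<2\eta n$. If $v\in X_i$, then $\deg(v,Y)\ge n/17$ and $J_1(v)\cup J_2(v)\supseteq\Z_5\setminus\{i\}$. So $J_1(v)$ and $J_2(v)$ partition $\Z_5\setminus\{i\}$ into a non-consecutive pair and a consecutive pair. The only possibility is
\[
J_1(v)=\{i-1,i+1\},\qquad J_2(v)=\{i-2,i+2\}.
\]
In particular, $\deg(v,X_i)<2\eta n$. Now Lemma \ref{clusters}(a) gives (P4).

It follows that each $v\in X_i$ is joined in blue to all but at most $4\eta n$ vertices of $X_{i+1}$, and in red to all but at most $4\eta n$ vertices of each of $X_{i+2}$ and $Y$. Any two vertices of $X_i$ thus have a common blue neighbor, so all edges inside $X_i$ are red, for every $i$. A triangle in $X_i$ would have at least $\frac n6-13\eta n>\alpha(G)$ common red neighbors in $X_{i+2}$, and so would extend to a red $K_5$ in $X_i\cup X_{i+2}$. These five vertices have a common red neighbor in $Y$, a contradiction. This proves (P5).
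\end{proof}

\subsection{The upper bound}

The next lemma gives the sharp count inside $Y$.

\begin{lemma}\label{count}
Let $H$ be a blue/red colored graph on a vertex set $Y$, with no blue triangle and with $\alpha(H)\le d$. Suppose that each vertex $v$ has a label $\sigma(v)\subseteq\Z_5$ with no two consecutive elements, and that:
\begin{description}
\item[(L1)] adjacent vertices have disjoint labels;
\item[(L2)] the ends of each red edge can be named $u,v$ so that $\sigma(u)=\{j-1,j+1\}$ and $j\in\sigma(v)$ for some $j\in\Z_5$.
\end{description}
Then $e(H)\le\frac12d|Y|+\frac{161}{80}d^2$.
\end{lemma}

\begin{proof}
Let $A_j$ be the set of vertices with label $\{j-1,j+1\}$, and $B_j$ the set of those with label $\{j\}$. Put $a_j=|A_j|$, $b_j=|B_j|$ and $A=\bigcup_jA_j$. The vertices whose label contains $j$ form the set $A_{j-1}\cup B_j\cup A_{j+1}$, which is independent by (L1). Hence
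\begin{equation}\label{con}
a_{j-1}+b_j+a_{j+1}\le d .
\end{equation}

\emph{Red edges.} By (L2), every red edge joins some $A_j$ to $A_{j+1}$ or to $B_j$. Put $x_j=\frac d2-a_j$. By \eqref{con},
\begin{equation}\label{red}
e(H_2)\le\sum_ja_j(a_{j+1}+b_j)\le\sum_ja_j(d-a_{j-1})=\frac54d^2-\sum_jx_jx_{j+1}.
\end{equation}

\emph{Blue edges.} Call $C\subseteq Y$ a \emph{cover} if it meets every red edge. For example, $A$ is a cover. A blue neighborhood spans no blue edge, so removing a cover from it leaves an independent set. Thus
\begin{equation}\label{cov}
\deg_1(v,Y\setminus C)\le d\quad\text{for every $v\in Y$ and every cover $C$.}
\end{equation}
More is true for $v\in A_j$. The labels of its blue neighbors lie in $\{j-2,j,j+2\}$, whereas the two labels on a red edge together contain three successive residues. So the whole blue neighborhood of $v$ is independent, and $\deg_1(v,Y)\le d$.

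Let $C$ be any cover. Counting in two ways the ordered pairs $(v,c)\in(Y\setminus A)\times C$ that form blue edges, we get
\[
2e(H_1)=\sum_{v\in A}\deg_1(v,Y)+\sum_{v\in Y\setminus A}\deg_1(v,Y\setminus C)+\sum_{c\in C}\deg_1(c,Y\setminus A).
\]
Every summand is at most $d$; for the last sum, apply \eqref{cov} to the cover $A$. Hence
\begin{equation}\label{blue}
e(H_1)\le\frac d2\,(|Y|+|C|).
\end{equation}

Rotate the indices so that $x_0=\min_jx_j$. The set $C=A_0\cup A_2\cup A_3\cup B_1\cup B_4$ is a cover, and by \eqref{con},
\[
|C|=(a_0+b_1+a_2)+(a_3+b_4+a_0)-a_0\le2d-a_0=\frac{3d}2+x_0 .
\]
Adding \eqref{red} and \eqref{blue}, we obtain
\[
e(H)\le\frac12d|Y|+2d^2+\Phi,\qquad\text{where }\ \Phi=\frac{dx_0}2-\sum_jx_jx_{j+1}.
\]
It remains to show that $\Phi\le d^2/80$.

\medskip\noindent{\bf Case 1:} $x_0\ge0$. Each product $x_jx_{j+1}$ is at least $x_0^2$, so
\[
\Phi\le\frac{dx_0}2-5x_0^2=\frac{d^2}{80}-5\Big(x_0-\frac d{20}\Big)^2\le\frac{d^2}{80}.
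\]

\noindent{\bf Case 2:} $x_0<0$. By \eqref{con}, both $x_0+x_2$ and $x_0+x_3$ are nonnegative. Since $x_1,x_4\ge x_0$,
\begin{align*}
\sum_jx_jx_{j+1}&=x_1(x_0+x_2)+x_4(x_0+x_3)+x_2x_3\\
&\ge x_0(x_0+x_2)+x_0(x_0+x_3)+x_2x_3=(x_0+x_2)(x_0+x_3)+x_0^2\ge0 .
\end{align*}
So $\Phi<0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Let $\delta\le\delta_1^2$, and let $G$ be an $n$-vertex graph with a $(K_3,K_6)$-free coloring and $\alpha(G)\le d:=\delta n$. Put $f(x)=\frac5{12}x^2+\frac{dx}2+\frac{161}{80}d^2$, and suppose that $e(G)>f(n)$. Take $G'$ and $n'$ from Lemma \ref{mindeg}. Then $d/n'<\sqrt\delta\le\delta_1$, so Lemma \ref{stab} applies to $G'$. We work in $G'$, and for $v\in Y$ define
\[
\sigma(v)=\{j\in\Z_5:\deg_1(v,X_j)>|X_j|/2\}.
\]
By (P2), no label has two consecutive elements.

To check (L2), let $uv$ be a red edge in $Y$. By (P3), $u$ and $v$ cannot have at least $\eta n'$ common red neighbors in each of $X_i$ and $X_{i+2}$. So there is $j$ such that they have fewer than $\eta n'$ common red neighbors in each of $X_{j-1}$, $X_j$ and $X_{j+1}$. By (P4),
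\begin{equation}\label{three}
\deg_1(u,X_i)+\deg_1(v,X_i)\ge|X_i|-7\eta n'\qquad\text{for }i\in\{j-1,j,j+1\}.
\end{equation}
We may assume that $\deg_1(v,X_j)\ge\eta n'$. For $i=j\pm1$, (P2) gives $\deg_1(v,X_i)<\eta n'$, and then \eqref{three} gives $\deg_1(u,X_i)\ge|X_i|-8\eta n'$. Hence $\sigma(u)=\{j-1,j+1\}$. Now (P2) gives $\deg_1(u,X_j)<\eta n'$, and so $j\in\sigma(v)$ by \eqref{three}. This proves (L2).

Property (L1) for red edges follows, since $j\in\sigma(v)$ excludes $j\pm1$ from $\sigma(v)$. It holds for blue edges because two vertices with intersecting labels have a common blue neighbor. Thus Lemma \ref{count} applies to $G'[Y]$. By (P5), each $G'[X_j]$ has maximum degree at most $d$. Therefore
\[
e(G')\le\frac5{12}n'^2+\sum_j\frac{d|X_j|}2+\frac{d|Y|}2+\frac{161}{80}d^2=f(n'),
\]
a contradiction.
\end{proof}

\subsection{The lower bound}

For a positive integer $h$ we define a template $T(h)$. Its vertex classes, labels and blue edges are given in Table \ref{tab}, where $j$ ranges over $\Z_5$. Each vertex is joined in blue to every vertex of the classes listed in its row, and one checks that this relation is symmetric. Put $A_j=A_j'\cup A_j''$. The red edges are all pairs between $A_j$ and $A_{j+1}\cup B_j$, for $j\in\Z_5$.

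\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|l|c|}
\hline
class & size & label & blue neighborhood & blue degree\\ \hline
$A_j'$ & $7h$ & $\{j-1,j+1\}$ & $U_*$ & $20h$\\
$A_j''$ & $2h$ & $\{j-1,j+1\}$ & $B_{j-2},\ B_{j+2},\ U_j$ & $20h$\\
$B_j$ & $2h$ & $\{j\}$ & $A''_{j-2},\ A''_{j+2},\ B_{j-2},\ B_{j+2},\ U_j$ & $24h$\\
$U_j$ & $16h$ & $\emptyset$ & $A_j'',\ B_j,\ W_j$ & $22h$\\
$W_j$ & $18h$ & $\emptyset$ & $U_j,\ U_j^+,\ U_j^-$ & $20h$\\
$U_j^+$ & $2h$ & $\emptyset$ & $W_j,\ U_{j+1}^-$ & $20h$\\
$U_j^-$ & $2h$ & $\emptyset$ & $W_j,\ U_{j-1}^+$ & $20h$\\ \hline
$U_*$ & $20h$ & $\emptyset$ & $W_*,\ A_0',\dots,A_4'$ & $41h$\\
$W_*$ & $6h$ & $\emptyset$ & $U_*$ & $20h$\\ \hline
\end{tabular}
\caption{The classes and blue edges of $T(h)$.}\label{tab}
\end{table}

\begin{lemma}\label{gadget}
Let $k=20h$. Then $T(h)$ is a template on $271h$ vertices, $\lambda(T(h))\le k$, and
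\[
e(T(h))=\frac k2\cdot271h+\frac{161}{80}k^2 .
\]
\end{lemma}

\begin{proof}
The number of vertices is $5\cdot49h+26h=271h$. The table shows that the ends of each blue edge have disjoint labels. The blue neighborhoods of $U_*$, $U_j$ and $W_j$ span no blue edge, so no blue triangle meets these classes. The remaining blue edges form the complete bipartite graphs between $U_j^+$ and $U_{j+1}^-$, together with a subgraph of a blow-up of a $5$-cycle with classes $A_j''\cup B_j$. Hence there is no blue triangle, and $T(h)$ is a template.

The blue degrees sum to
\[
271hk+(10\cdot4+80\cdot2+20\cdot21)h^2=271hk+620h^2,
\]
and there are $5\cdot9\cdot(9+2)h^2=495h^2$ red edges. Since $(310+495)h^2=\frac{161}{80}k^2$, the edge count follows.

Let $S$ be a set of pairwise linked vertices. It spans no red edge, so it meets at most two of the sets $A_j$, and it does not meet both $A_j''$ and $B_j$. Thus
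\begin{equation}\label{S}
\Big|S\cap\bigcup_jA_j'\Big|\le14h,\qquad |S\cap(A_j''\cup B_j)|\le2h\quad(j\in\Z_5).
\end{equation}
A vertex with empty label is linked only to vertices with which it shares a blue neighbor. We take the first of the following cases that applies.
\begin{enumerate}
\item $S$ meets $U_*$. Then $S\subseteq U_*$, so $|S|\le20h$.
\item $S$ meets $W_*$. Then $S\subseteq W_*\cup\bigcup_jA_j'$, so $|S|\le6h+14h$.
\item $S$ meets some $W_j$. Then $S\subseteq W_j\cup(A_j''\cup B_j)\cup U_{j+1}^-\cup U_{j-1}^+$. The sets $A_j''\cup B_j$, $U_{j+1}^-$ and $U_{j-1}^+$ have pairwise disjoint blue neighborhoods, and the last two have empty labels. So $S$ meets at most one of the three, and $|S|\le18h+2h$.
\item $S$ meets some $U_j^+\cup U_j^-$. As $S$ avoids every $W_i$, we have $S\subseteq U_j\cup U_j^+\cup U_j^-$, so $|S|\le20h$.
\item $S$ meets some $U_j$. Then $S\subseteq U_j\cup(A''_{j-2}\cup B_{j-2})\cup(A''_{j+2}\cup B_{j+2})$, so $|S|\le16h+2h+2h$.
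\item $S\subseteq\bigcup_j(A_j\cup B_j)$. Suppose that $S$ meets four of the sets $A_j''\cup B_j$, say those with $j=1,2,3,4$. Since $B_j$ is completely joined to $A''_{j+2}\cup B_{j+2}$, the set $S$ avoids $B_1$ and $B_2$. Then it meets both $A_1''$ and $A_2''$, and so spans a red edge. Hence $S$ meets at most three of these sets, and $|S|\le14h+3\cdot2h$ by \eqref{S}.
\end{enumerate}
In every case $|S|\le20h$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $0<\delta\le\frac1{106}$, and fix a rational $\delta'\in(0,\delta)$. Choose even positive integers $h,t$ with $k/t=6\delta'$, where $k=20h$. Then $t>353h$, so the integer $m=(t-271h)/2$ is at least $2k$. Let $T$ be the disjoint union of $T(h)$ and $D(m,k)$. No vertex of one is linked to a vertex of the other. By Lemma \ref{gadget} and \eqref{circ}, $T$ is a template on $t$ vertices with
\[
\lambda(T)\le k,\qquad e(T)=\frac{kt}2+\frac{161}{80}k^2 .
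\]

Take $T_{n,6}$ with parts $X_j$ $(j\in\Z_5)$ and $Y$. In $Y$ place the colored graph obtained from $T$ by Lemma \ref{layers}, with $\eps\to0$ slowly as $n\to\infty$. In each $X_j$ place a graph from Lemma \ref{filler} with $x=6\delta'$, and color it red. Color blue all edges between $X_j$ and $X_{j+1}$, and all edges from $y\in Y$ to $X_j$ with $j\in\sigma(\pi(y))$. Color the other crossing edges red, and call the result $G$.

Every independent set of $G$ lies in one part, so $\alpha(G)\le(\delta'+o(1))n\le\delta n$ for large $n$. Moreover,
\[
\frac{e(G)}{n^2}\ge\frac5{12}+\frac5{36}\cdot3\delta'+\frac1{36}\Big(3\delta'+\frac{161}{80}(6\delta')^2\Big)-o(1)=\frac5{12}+\frac{\delta'}2+\frac{161}{80}\delta'^2-o(1).
\]

There is no blue triangle outside $Y$, where the blue graph is a blow-up of a $5$-cycle. There is none with exactly one vertex in $Y$, because no label has two consecutive elements. There is none with two or three vertices in $Y$, by Lemma \ref{layers}(i).

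The red graph of $T$ is triangle-free, and hence so is the red graph in $Y$, by Lemma \ref{layers}(ii). A red clique therefore has at most two vertices in each part, and it meets at most two of the parts $X_j$. So a red $K_6$ would consist of a red edge $yy'$ in $Y$ and two vertices from each of $X_i$ and $X_{i+2}$, for some $i$. We may assume that $\pi(y)\in A_j$ and $\pi(y')\in A_{j+1}\cup B_j$. The two labels then cover $j-1,j,j+1$. Thus the common red neighbors of $y$ and $y'$ outside $Y$ lie in $X_{j+2}\cup X_{j+3}$, and these two parts are joined in blue. Hence there is no red $K_6$.

Letting $n\to\infty$ and then $\delta'\to\delta$ gives the lower bound. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{main7}}\label{sec7}

Here we show that all eight parts are triangle-free, without determining the colors between them. We need a fact about graphs on seven vertices.

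\begin{lemma}\label{seven}
Let $Q$ be a triangle-free graph on seven vertices with $\alpha(Q)\le3$. Call a vertex set \emph{admissible} if it is independent and meets every independent triple. Then any two admissible sets intersect, and there are two non-adjacent vertices that lie in no admissible set.
\end{lemma}

\begin{proof}
Given two disjoint admissible sets, add two adjacent vertices with these sets as their neighborhoods in $Q$. The new graph has nine vertices, no triangle and no independent $4$-set, contrary to $r(3,4)=9$.

Let $W$ be the set of vertices in no admissible set, and suppose that $W$ is a clique. Then $|W|\le2$, so admissible sets exist. All degrees in $Q$ are at most $3$. Each vertex of degree $3$ lies in $W$, since its neighborhood is an independent triple.

As $\alpha(Q)\le3$, the graph $Q$ is not bipartite. Suppose that $Q=C_7$. Deleting an admissible set leaves a forest with no independent triple, and hence with at most four vertices. So the deleted set is an independent triple. But then the forest has three components, a contradiction.

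Hence $Q$ consists of an induced cycle $c_1c_2c_3c_4c_5$ and two more vertices $x,y$. A cycle vertex with a neighbor in $\{x,y\}$ has only one such neighbor and lies in $W$. Since $Q$ is triangle-free, we may assume that $c_1x$ and $c_2y$ are the only possible edges between the cycle and $\{x,y\}$. Then $xy$ is an edge, as otherwise $\{c_3,c_5,x,y\}$ is independent.

An admissible set omits $x$ or $y$. So it contains $c_3$ or $c_5$, and hence omits $c_4$. Thus $c_4\in W$. It follows that $c_1,c_2\notin W$, and so no edge joins the cycle to $\{x,y\}$. Now an admissible set omits one of $x,y$ and two non-adjacent vertices of the cycle. These form an independent triple, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main7}]
The lower bound is the construction of \cite{hl2}. Index the parts of $T_{n,8}$ by $\Z_8$. Join two parts in red if their indices differ by $\pm1$ or $\pm2$, and in blue otherwise. In each part place a red graph from Lemma \ref{filler}, with $x$ slightly below $8\delta$. There is no blue triangle. A red clique meets at most three parts, and so has at most six vertices. Letting $x\to8\delta$ gives the density $\frac7{16}+\frac\delta2$.

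For the upper bound, take $\delta_1$ from Lemma \ref{clusters} for $(q,s)=(7,8)$, and let $\delta\le\delta_1^2$. As before, Lemma \ref{mindeg} reduces the problem to the following statement: if $G$ has $n$ vertices, a $(K_3,K_7)$-free coloring, $\delta(G)\ge\frac{7n}8$ and $\alpha(G)\le d\le\delta_1n$, then $e(G)\le\frac7{16}n^2+\frac{dn}2$. Let $P_1,\dots,P_8$ be the parts given by Lemma \ref{clusters}. It suffices to show that each $G[P_i]$ is triangle-free, since it then has maximum degree at most $d$.

\begin{claim}\label{eight}
Let $Z_i\subseteq P_i$ and $|Z_i|\ge\eta n$ for $i\in[8]$. There is a triangle-free graph $R$ on $[8]$ with $\alpha(R)\le3$ such that a blue edge joins $Z_i$ to $Z_j$ whenever $ij\in E(R)$, and $\bigcup_{i\in I}Z_i$ contains a red $K_{2|I|}$ whenever $I$ is independent in $R$.
\end{claim}

\begin{proof}
By Lemma \ref{clusters}(b) and (c), some good transversal has $|Z_i\cap V_i|\ge\eta|V_i|$ for all $i$. Suppose that it has $a\ge1$ blue clusters. By (G2), (G3) and $r(3,3)=6$, we find a red $K_{a+6}$ if $a\le2$, a red $K_{a+4}$ if $3\le a\le5$, a red $K_{a+2}$ if $a\in\{6,7\}$, and a red $K_8$ if $a=8$. Each is impossible, so all its clusters are red. By (G1)--(G3), the graph of its blue pairs is as required.
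\end{proof}

Suppose that a vertex $v$ has at least $2\eta n$ neighbors in every part. Choose sets $Z_i\subseteq P_i$ of size at least $\eta n$, each joined to $v$ in a single color, and take $R$ from Claim \ref{eight}. Add to $R$ a vertex adjacent to those $i$ for which this color is blue. A triangle in the new graph would give a blue triangle in $G$, and an independent $4$-set would give a red $K_7$. This contradicts $r(3,4)=9$. By Lemma \ref{clusters}(a), every vertex therefore has at most $3\eta n$ non-neighbors outside its own part.

Now suppose that $v_1v_2v_3$ is a triangle in some part, say $P_8$. For $i\in[7]$, its vertices have at least $\frac n8-10\eta n\ge8\eta n$ common neighbors in $P_i$. So there is $Z_i\subseteq P_i$ of size at least $\eta n$ to which each $v_\ell$ is joined in a single color. Put $Z_8=P_8$, take $R$ from Claim \ref{eight}, and let $Q$ be its subgraph induced by $[7]$. Let $N_\ell$ be the set of $i\in[7]$ for which $v_\ell$ is joined to $Z_i$ in blue.

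Each $N_\ell$ is admissible in $Q$, since $G$ has no blue $K_3$ and no red $K_7$. By Lemma \ref{seven} the sets $N_\ell$ intersect pairwise, so the triangle $v_1v_2v_3$ is red. The same lemma gives non-adjacent vertices $i,j$ of $Q$ outside $N_1\cup N_2\cup N_3$. A red $K_4$ in $Z_i\cup Z_j$ then forms a red $K_7$ with $v_1,v_2,v_3$. This contradiction completes the proof.
\end{proof}

\section{Concluding remarks and problems}\label{end}

Together with \cite{kkl}, Theorems \ref{main} and \ref{main7} determine $\rho(3,q,\delta)$ for all $3\le q\le7$ and small $\delta$. The coefficient of $\delta^2$ is $0$ for $q=3,5,7$, it is $\frac32$ for $q=4$, and it is $\frac{161}{80}$ for $q=6$.

Our construction for $K_3$ and $K_6$ works for every $\delta\le\frac1{106}$. The upper bound relies on Lemmas \ref{reg} and \ref{weak}, and so needs a far smaller $\delta$.

\begin{problem}
Find the largest $\delta_0$ such that the formula of Theorem \ref{main} holds for all $0<\delta<\delta_0$.
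\end{problem}

Kim, Kim and Liu \cite{kkl} conjectured that $\rho(3,2q)=\frac12\big(1-\frac1{r(3,q)}\big)$, which predicts $\rho(3,8)=\frac49$. Lemma \ref{layers} holds with labels from any finite set, so it can be used to build candidates for this case too.

\begin{problem}
Determine $\rho(3,8,\delta)$ for small $\delta>0$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{bls} J. Balogh, H. Liu and M. Sharifzadeh, On two problems in Ramsey-Tur\'an theory, {\em SIAM J. Discrete Math.} 31 (2017), 1848--1866.

\bibitem{bhs} D. Bauer, J. van den Heuvel and E. Schmeichel, Toughness and triangle-free graphs, {\em J. Combin. Theory Ser. B} 65 (1995), 208--221.

\bibitem{be} B. Bollob\'as and P. Erd\H{o}s, On a Ramsey-Tur\'an type problem, {\em J. Combin. Theory Ser. B} 21 (1976), 166--168.

\bibitem{brandt} S. Brandt, Triangle-free graphs whose independence number equals the degree, {\em Discrete Math.} 310 (2010), 662--669.

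\bibitem{erd} P. Erd\H{o}s, Graph theory and probability, {\em Canad. J. Math.} 11 (1959), 34--38.

\bibitem{ehsss} P. Erd\H{o}s, A. Hajnal, M. Simonovits, V. T. S\'os and E. Szemer\'edi, Tur\'an-Ramsey theorems and simple asymptotically extremal structures, {\em Combinatorica} 13 (1993), 31--56.

\bibitem{ehss} P. Erd\H{o}s, A. Hajnal, V. T. S\'os and E. Szemer\'edi, More results on Ramsey-Tur\'an type problems, {\em Combinatorica} 3 (1983), 69--81.

\bibitem{es1} P. Erd\H{o}s and V. T. S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in: {\em Combinatorial Theory and Its Applications II} (Balatonf\"ured, 1969), North-Holland, 1970, 395--404.

\bibitem{flz} J. Fox, P. Loh and Y. Zhao, The critical window for the classical Ramsey-Tur\'an problem, {\em Combinatorica} 35 (2015), 435--476.

\bibitem{gg} R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, {\em Canad. J. Math.} 7 (1955), 1--7.

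\bibitem{hl1} X. Hu and Q. Lin, Two-colored Ramsey-Tur\'an densities involving triangles, {\em SIAM J. Discrete Math.} 38 (2024), 2132--2162. Theorem numbers refer to arXiv:2212.07234.

\bibitem{hl2} X. Hu and Q. Lin, A step towards the Ramsey-Tur\'an conjecture for $K_3$ and $K_6$, arXiv:2409.04042, 2024.

\bibitem{kkl} J. Kim, Y. Kim and H. Liu, Two conjectures in Ramsey-Tur\'an theory, {\em SIAM J. Discrete Math.} 33 (2019), 564--586.

\bibitem{ks} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in: {\em Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{lr} C. M. L\"uders and C. Reiher, The Ramsey-Tur\'an problem for cliques, {\em Israel J. Math.} 230 (2019), 613--652.

\bibitem{ss} M. Simonovits and V. T. S\'os, Ramsey-Tur\'an theory, {\em Discrete Math.} 229 (2001), 293--340.

\bibitem{sz72} E. Szemer\'edi, On graphs containing no complete subgraph with $4$ vertices, {\em Mat. Lapok} 23 (1972), 113--116.

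\bibitem{sz78} E. Szemer\'edi, Regular partitions of graphs, in: {\em Probl\`emes combinatoires et th\'eorie des graphes} (Orsay, 1976), CNRS, 1978, 399--401.

\bibitem{turan} P. Tur\'an, Eine Extremalaufgabe aus der Graphentheorie, {\em Mat. Fiz. Lapok} 48 (1941), 436--452.

\end{thebibliography}
\end{document}
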